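\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the asymptotic expansion for the number of $n$-dimensional representations of $\SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

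Counting the representations of a compact group by dimension is a partition problem in which the parts are the dimensions of the irreducible representations. For $\SU(2)$ every positive integer occurs once as a part. The count is therefore the partition function $p(n)$, for which Hardy and Ramanujan \cite{HR} found
\[
p(n)\sim\frac{1}{4\sqrt3n}\exp\left(\pi\sqrt{\frac{2n}{3}}\right),\qquad n\to\infty.
\]
For $\SU(3)$ the parts are the numbers $d(j,k):=\frac12jk(j+k)$ with $j,k\in\N$ (see \cite[Chapter 5]{Hall}). Hence, if $r(n)$ counts the equivalence classes of $n$-dimensional representations of $\SU(3)$, then
\begin{equation*}
G(q):=\sum_{n=0}^\infty r(n)q^n=\prod_{j,k\ge1}\frac{1}{1-q^{d(j,k)}}.
\end{equation*}
Romik \cite{Ro} determined the main term of $r(n)$, and Bringmann and Franke \cite{BF} extended it to a complete expansion. The purpose of this paper is a short, self-contained proof of their theorem. The constants $A_1,\dots,A_4$ and $C_0$ are listed in the notation section.

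\begin{theorem}\label{Main}
There are real numbers $C_1,C_2,\dots$, given explicitly by \eqref{Cj}, such that for every $L\in\N_0$, as $n\to\infty$,
\[
r(n)=\frac{1}{n^{\frac35}}\left(\sum_{j=0}^L\frac{C_j}{n^{\frac j{10}}}+O_L\left(n^{-\frac{L+1}{10}}\right)\right)\exp\left(A_1n^{\frac25}-A_2n^{\frac3{10}}-A_3n^{\frac15}-A_4n^{\frac1{10}}\right).
\]
\end{theorem}

\begin{remark}
In \cite{BF} the error is stated in the weaker form $O_L(n^{-\frac L{10}-\frac3{80}})$. The form above appears in \cite{BBBF}.
\end{remark}

The earlier proofs take as input the analytic theory of the Witten zeta function
\begin{equation*}
\omega(s):=\sum_{j,k\ge1}\frac{1}{(jk(j+k))^s},
\end{equation*}
developed in \cite{BD,Mat,On,Ro}. In \cite{BF} the expansion of $\Log G$ is truncated at an order that grows with $n$. This calls for bounds on $\omega(s)$ that are uniform in $\re(s)$, and the minor arc is handled by an estimate that Romik derived from theta transformations. Bridges, Brindle, Bringmann, and Franke \cite{BBBF} later obtained Theorem \ref{Main} from a general result on infinite products, building on Debruyne and Tenenbaum \cite{DT} (see \cite{OY} for a recent extension of this method to poles of higher order). Their route passes through the exact saddle point, a calculus for inverting and composing asymptotic expansions, and a dissection of the circle by Diophantine approximation.

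Our proof uses only the textbook facts of Section \ref{sec:pre}. As in \cite{BBBF,DT}, we truncate at a fixed order. The remaining work is shortened by three observations.
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item A third difference of $d(j,k)$ with step $h$ equals $h^3$. Adapting $h$ to the point of the circle gives a single inequality for $|G|$ on the whole circle, which disposes of the minor arc and the Gaussian tails together. Finite differences were already used for minor arcs of this problem by Bridges, Bringmann, and Nazaroglu \cite[Section 3 and Appendix A]{BBN}. The adapted step removes their separation into ranges and reaches up to the positive real axis.
\item We expand in the solution $\e$ of $n\e^{10}=1-\kappa\e$, where $\kappa$ is a constant, and return to $n$ only at the end. In terms of $\e$ the exponent at the saddle point has just two terms, and the integrand is, up to a negligible error, an elementary function. One use of Cauchy's estimate then yields all orders. Lagrange inversion, which serves a similar purpose in \cite{BBBF,BFH}, gives the return to $n$ in closed form.
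\item Very little about $\omega$ is needed; in particular, its trivial zeros play no role. What we need, including $\omega'(0)$, follows from one contour shift in Matsumoto's integral \cite{Mat}.
\end{enumerate}

Section \ref{sec:pre} lists the classical tools. In Section \ref{sec:exp} we expand $G$ near $q=1$, and in Section \ref{sec:bound} we bound it on the whole circle. Section \ref{sec:saddle} introduces $\e$. In Section \ref{sec:circle} we prove Theorem \ref{Main} and compute $C_1$ and $C_2$, and Section \ref{sec:open} contains two questions.

\section*{Notation}

We write $\int_{(c)}$ for the integral from $c-i\infty$ to $c+i\infty$, $[y^k]f$ for the coefficient of $y^k$ in $f$, and $\|x\|$ for the distance from $x\in\IR$ to $2\pi\mathbb Z$. Powers and logarithms are principal, except that
\begin{equation}\label{LogG}
\Log G(q):=\sum_{j,k,m\ge1}\frac{q^{md(j,k)}}{m}\qquad(|q|<1).
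\end{equation}
The symbols $f\ll g$ and $f=O(g)$ have the same meaning, and subscripts show what the implied constant depends on. We put
\begin{gather*}
X:=\left(\tfrac19\Gamma\left(\tfrac13\right)^2\zeta\left(\tfrac53\right)\right)^{\frac3{10}},\qquad Y:=-\sqrt\pi\,\zeta\left(\tfrac12\right)\zeta\left(\tfrac32\right),\qquad\kappa:=\frac{Y}{4X^3},\\
A_1:=5X^2,\quad A_2:=\frac YX,\quad A_3:=\frac{3Y^2}{80X^4},\quad A_4:=\frac{11Y^3}{3200X^7},\quad
C_0:=\frac{2\sqrt{3\pi}}{\sqrt5}X^{\frac13}\exp\left(-\frac{Y^4}{2560X^{10}}\right).
\end{gather*}

\section{Preliminaries}\label{sec:pre}

The following facts can be found in \cite{Ten,WW}. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{Classical}
\ \begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item The functions $\Gamma$ and $\zeta$ are meromorphic on $\IC$. The poles of $\Gamma$ are simple and lie at $s=-m$ $(m\in\N_0)$, with residue $\frac{(-1)^m}{m!}$. The only pole of $\zeta$ is $s=1$. We have $\Gamma(s+1)=s\Gamma(s)$, $\Gamma(\frac12)=\sqrt\pi$, $\zeta(0)=-\frac12$, $\zeta(-1)=-\frac1{12}$, $\zeta'(0)=-\frac12\log(2\pi)$, and, as $s\to0$,
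\[
\Gamma(1+s)=1-\gamma s+O\left(s^2\right),\qquad\zeta(1+s)=\frac1s+\gamma+O(s).
\]
\item For each vertical strip of finite width there is an $A$ such that, in this strip and outside fixed neighborhoods of the poles,
\[
\Gamma(s)\ll(1+|\im(s)|)^Ae^{-\frac\pi2|\im(s)|},\qquad\zeta(s)\ll(1+|\im(s)|)^A.
\]
\item For $\re(z)>0$, $x>0$, and $0<c<\re(s)$, we have
\[
e^{-z}=\frac1{2\pi i}\int_{(c)}\Gamma(w)z^{-w}dw,\qquad\frac{\Gamma(s)}{(1+x)^s}=\frac1{2\pi i}\int_{(c)}\Gamma(w)\Gamma(s-w)x^{-w}dw.
\]
\end{enumerate}
\end{theorem}

We also use Lagrange inversion (see \cite[Appendix A.6]{FS}).

\begin{theorem}\label{Lagrange}
Let $\phi$ and $H$ be holomorphic near $0$ with $\phi(0)\ne0$. Then $u=y\phi(u)$ has a unique solution $u(y)$ that is holomorphic near $0$ with $u(0)=0$, and
\[
[y^k]H(u(y))=\frac1k[u^{k-1}]H'(u)\phi(u)^k\qquad(k\in\N).
\]
\end{theorem}

\section{An asymptotic expansion of $G$}\label{sec:exp}

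The expansion that we need near $q=1$ is the following (compare \cite{BF,Ro}).

\begin{proposition}\label{Expansion}
There are real numbers $\beta_\ell$ such that, for $L\in\N_0$ and $z\ne0$ with $|\Arg(z)|\le\frac\pi4$,
\[
\Log G\left(e^{-2z}\right)=\frac{3X^{\frac{10}3}}{z^{\frac23}}-\frac{Y}{z^{\frac12}}-\frac13\Log(z)+\log(2\pi)+\sum_{\ell=1}^L\beta_\ell z^{\frac\ell2}+O_L\left(|z|^{\frac L2+\frac14}\right).
\]
\end{proposition}

Since $jk(j+k)\ge(jk)^{\frac32}$, the series $\omega(s)$ converges absolutely and is holomorphic for $\re(s)>\frac23$. The statements of the next lemma are known. The continuation by a Mellin--Barnes integral is due to Matsumoto \cite{Mat}, the residues and bounds are in \cite{Ro}, and the values at $0$ are in \cite{On} and \cite{BD,Ro}. We include a proof, since it is short.

\begin{lemma}\label{Omega}
\ \begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
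\item The function $\Gamma(s)\omega(s)$ continues meromorphically to $\IC$. In each vertical strip of finite width it is $O(e^{-|\im(s)|})$ for $|\im(s)|\ge1$.
\item Its poles are simple and lie in $\{\frac23,\frac12\}\cup(-\frac12\N_0)$. The residues at $\frac23$ and $\frac12$ are $\frac13\Gamma(\frac13)^2$ and $\sqrt\pi\zeta(\frac12)$, respectively.
\item We have $\omega(0)=\frac13$ and $\omega'(0)=\log(2\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\theta\in\{0,1\}$, put $a:=\theta s$ and $T_\theta(s):=\sum_{j,k\ge1}(jk)^{-a}(j+k)^{-s}$. Then $T_1=\omega$, while
\begin{equation}\label{T0}
T_0(s)=\sum_{m\ge1}\frac{m-1}{m^s}=\zeta(s-1)-\zeta(s).
\end{equation}
Let $\frac52<\re(s)<3$. Theorem \ref{Classical} (3) with $x=\frac jk$ and absolute convergence give
\[
\Gamma(s)T_\theta(s)=\frac1{2\pi i}\int_{(\frac32)}\Gamma(w)\Gamma(s-w)\zeta(a+w)\zeta(a+s-w)dw.
\]
The integrand decays exponentially in $|\im(w)|$, so for an integer $M\ge2$ we may move the line to $\re(w)=-M-\frac12$. We cross the simple poles $w=1-a$ and $w=0,-1,\dots,-M$, and obtain
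\begin{multline}\label{MB}
\Gamma(s)T_\theta(s)=\Gamma(1-a)\Gamma(s+a-1)\zeta(s+2a-1)\\
+\sum_{m=0}^M\frac{(-1)^m}{m!}\Gamma(s+m)\zeta(a-m)\zeta(a+s+m)+I_\theta(s),
\end{multline}
where $I_\theta$ is the integral along the new line, including the factor $\frac1{2\pi i}$.

In the strip $\frac14-\frac M2<\re(s)<M+1$ the integrand of $I_\theta$ has no pole. Put $U:=|\im(w)|+|\im(s-w)|$, so that $U\ge|\im(s)|$ and $U\ge|\im(w)|$. By Theorem \ref{Classical} (2), on closed substrips the integrand is, for some $A$,
\[
\ll(1+U)^Ae^{-\frac\pi2U}\ll e^{-\frac32U}\le e^{-|\im(s)|-\frac12|\im(w)|}.
\]
Thus $I_\theta$ is holomorphic in the strip and $O(e^{-|\im(s)|})$ on closed substrips. For $\theta=1$ and $|\im(s)|\ge1$, the other terms of \eqref{MB} obey the same bound because of their Gamma factors. As $M$ is arbitrary, (1) follows.

(2) There are no poles with $\re(s)>\frac23$, so let $\re(s)<1$ and $\theta=1$. The first term of \eqref{MB} is $\Gamma(1-s)\Gamma(2s-1)\zeta(3s-1)$, which has at most simple poles, at $\frac23$ and in $\frac12-\frac12\N_0$. The term of index $m$ has at most simple poles, in $-m-\N_0$ and at $\frac{1-m}2>-m$. At $\frac23$ only the first term contributes, with residue $\frac13\Gamma(\frac13)^2$. At $\frac12$ the first term and the term $m=0$ each contribute $\frac12\sqrt\pi\zeta(\frac12)$.

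(3) We divide \eqref{MB} by $\Gamma(s)$ and let $s\to0$. By Theorem \ref{Classical} (1), the first term and the term $m=1$ become
\begin{align*}
\frac{\Gamma(1-a)\Gamma(1+s+a)}{\Gamma(1+s)}\cdot\frac{\zeta(s+2a-1)}{(1+\theta)(s+a-1)}&=-\frac{\zeta(s+2a-1)}{1+\theta}+\frac s{12}+O\left(s^2\right),\\
-s\zeta(a-1)\zeta(1+a+s)&=-\frac{\zeta(a-1)}{1+\theta}+\frac{\gamma s}{12}+O\left(s^2\right),
\end{align*}
where we used that the quotient of Gamma factors is $1+O(s^2)$. In \eqref{MB}, the integral and the terms with $m\ge2$ are holomorphic at $s=0$. Their values there do not depend on $\theta$, since then $a=0$. As $\frac1{\Gamma(s)}=s+O(s^2)$, there is thus a constant $K$, independent of $\theta$, with
\[
T_\theta(s)=\zeta(\theta s)\zeta((1+\theta)s)-\frac{\zeta((1+2\theta)s-1)+\zeta(\theta s-1)}{1+\theta}+Ks+O\left(s^2\right).
\]
For $\theta=0$, comparing derivatives with \eqref{T0} gives $K=2\zeta'(-1)-\frac12\zeta'(0)$. For $\theta=1$ we then find $\omega(0)=\frac14+\frac1{12}$ and $\omega'(0)=-\frac32\zeta'(0)-2\zeta'(-1)+K=-2\zeta'(0)$.
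\end{proof}

\begin{proof}[Proof of Proposition \ref{Expansion}]
From \eqref{LogG} and Theorem \ref{Classical} (3),
\[
\Log G\left(e^{-2z}\right)=\frac1{2\pi i}\int_{(1)}\Gamma(s)\omega(s)\zeta(s+1)z^{-s}ds.
\]
We have $|z^{-s}|\le|z|^{-\re(s)}e^{\frac\pi4|\im(s)|}$ and $\frac\pi4<1$. By Lemma \ref{Omega} (1) we may therefore move the line to $\re(s)=-\frac L2-\frac14$, where the integral is $O_L(|z|^{\frac L2+\frac14})$. By Lemma \ref{Omega} (2), the poles at $\frac23$ and $\frac12$ give the first two terms. Since $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$ near $0$, the residue at $0$ is $\omega'(0)-\omega(0)\Log(z)$, which gives the next two. The point $-\frac\ell2$ contributes $\beta_\ell z^{\frac\ell2}$, where $\beta_\ell:=\zeta(1-\frac\ell2)\operatorname{Res}_{s=-\frac\ell2}\Gamma(s)\omega(s)$.
\end{proof}

\begin{remark}
Reading off the residues from \eqref{MB} with $M>\ell$, we get
\begin{equation}\label{beta}
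\beta_\ell=\zeta\left(1-\tfrac\ell2\right)\left(\frac{(-1)^{\ell+1}\Gamma\left(1+\frac\ell2\right)\zeta\left(-1-\frac{3\ell}2\right)}{(\ell+1)!}+\sum_{\substack{m,k\ge0\\2(m+k)=\ell}}\frac{(-1)^{m+k}\zeta\left(-\frac\ell2-m\right)\zeta(m-\ell)}{m!\,k!}\right).
\end{equation}
The trivial zeros of $\omega$ (see \cite{On,Ro}) show that $\beta_\ell=0$ for even $\ell$, but we do not use this.
\end{remark}

\section{Error bounds}\label{sec:bound}

One inequality covers every part of the circle that does not contribute to the expansion.

\begin{proposition}\label{Bound}
There is an absolute constant $c>0$ such that, for $0<t\le1$ and $-\pi\le v\le\pi$,
\[
\left|G\left(e^{-t-iv}\right)\right|\le G\left(e^{-t}\right)\exp\left(-ct^{-\frac23}\min\left\{1,\frac{v^2}{t^2}\right\}\right).
\]
\end{proposition}

\begin{proof}
We may assume that $v\ne0$. Let $N:=\lfloor t^{-\frac13}\rfloor$. For $j,k\le3N$ we have $td(j,k)\le27$, and $1-\cos(x)\gg\|x\|^2$ for $x\in\IR$. Discarding nonnegative terms, we deduce from \eqref{LogG} that
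\begin{equation}\label{Ratio}
\log\frac{G(e^{-t})}{|G(e^{-t-iv})|}=\sum_{j,k,m\ge1}\frac{e^{-mtd(j,k)}}{m}\big(1-\cos(mvd(j,k))\big)\gg\sum_{j,k\le3N}\|vd(j,k)\|^2.
\end{equation}
Let $1\le h\le N$ be an integer. The second difference of $d(j,k)$ in $k$ with step $h$ is $jh^2$. One more difference, now in $j$, gives
\[
h^3=d(j+h,k+2h)-2d(j+h,k+h)+d(j+h,k)-d(j,k+2h)+2d(j,k+h)-d(j,k).
\]
By the triangle inequality for $\|\cdot\|$ and the Cauchy--Schwarz inequality, $\|vh^3\|^2$ is at most $12$ times the sum of $\|vd\|^2$ over these six points. Summing over $j,k\le N$, we obtain
\begin{equation}\label{Diff}
N^2\left\|vh^3\right\|^2\le72\sum_{j,k\le3N}\|vd(j,k)\|^2.
\end{equation}
Now choose $h:=\lfloor\min\{\frac1t,\frac\pi{|v|}\}^{\frac13}\rfloor$. Then $1\le h\le N$ and $|v|h^3\le\pi$. Using $\lfloor x\rfloor\ge\frac x2$ for $x\ge1$, we get
\[
\left\|vh^3\right\|=|v|h^3\ge\frac18\min\left\{\frac{|v|}t,\pi\right\},\qquad N\ge\frac12t^{-\frac13}.
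\]
Inserting this into \eqref{Diff} and \eqref{Ratio} finishes the proof.
\end{proof}

\section{The saddle point function}\label{sec:saddle}

By Proposition \ref{Expansion}, the dominant part of the logarithm of $G(e^{-2z})e^{2nz}$ is $2nz+3X^{\frac{10}3}z^{-\frac23}-Yz^{-\frac12}$. Its derivative vanishes at $z=X^2\e^6$, with $\e>0$, precisely if
\begin{equation}\label{Saddle}
n\e^{10}=1-\kappa\e,
\end{equation}
and its value at this point is
\[
S:=X^2\left(5\e^{-4}-6\kappa\e^{-3}\right).
\]
The next lemma expresses $\e$ and $S$ through $\delta:=n^{-\frac1{10}}$. For $k\ge2$, set
\[
\alpha_k:=\frac{6(-1)^k}{5k(k-1)}\binom{\frac{k-14}{10}}{k-2}.
\]
Thus $\alpha_2=\frac35$, $\alpha_3=\frac{11}{50}$, $\alpha_4=\frac1{10}$, $\alpha_5=\frac{4959}{100000}$, and $\alpha_6=\frac{399}{15625}$.

\begin{lemma}\label{SaddleLemma}
There is a function $\varrho$, holomorphic near $0$, such that
\begin{equation}\label{rho}
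\varrho(y)^p=1+\frac p{10}\sum_{k\ge1}\binom{\frac{p+k}{10}-1}{k-1}\frac{(-y)^k}{k}\qquad(p\in\mathbb Z).
\end{equation}
For $n$ sufficiently large, $\e:=\delta\varrho(\kappa\delta)$ is a positive solution of \eqref{Saddle}, and
\begin{equation}\label{S}
S=A_1n^{\frac25}-A_2n^{\frac3{10}}-A_3n^{\frac15}-A_4n^{\frac1{10}}-X^2\sum_{k\ge4}\alpha_k\kappa^k\delta^{k-4},
\end{equation}
where the power series has positive radius of convergence.
\end{lemma}

\begin{proof}
Let $u(y)$ be as in Theorem \ref{Lagrange} for $\phi(u)=-(1+u)^{\frac1{10}}$, and put $\varrho:=(1+u)^{\frac1{10}}$. The choice $H(u)=(1+u)^{\frac p{10}}$ gives \eqref{rho}. Moreover $\varrho^{10}=1-y\varrho$, which for $y=\kappa\delta$ is \eqref{Saddle}.

With the same $y$ we have $S=X^2\delta^{-4}(5\varrho^{-4}-6y\varrho^{-3})$. By \eqref{rho}, the expression in parentheses begins with $5-4y$. For $k\ge2$ and $b:=\frac{k-14}{10}$, its coefficient of $y^k$ is
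\[
(-1)^{k-1}\left(\frac2k\binom b{k-1}+\frac9{5(k-1)}\binom b{k-2}\right)=-\alpha_k,
\]
because $\binom b{k-1}=\frac{6-9k}{10(k-1)}\binom b{k-2}$. Finally, $4X^2\kappa=A_2$, $\alpha_2X^2\kappa^2=A_3$, and $\alpha_3X^2\kappa^3=A_4$.
\end{proof}

\section{The Circle Method and the proof of Theorem \ref{Main}}\label{sec:circle}

\subsection{Setting up the integral}

Fix $L\in\N_0$, let $n$ be large, and take $\e$ from Lemma \ref{SaddleLemma}, so that $\e\sim\delta\to0$. With $t:=2X^2\e^6$, Cauchy's formula reads
\[
r(n)=\frac1{2\pi}\int_{-\pi}^\pi G\left(e^{-t-iv}\right)e^{n(t+iv)}dv.
\]
We substitute $v=t\e^2x$ and abbreviate $w:=1+i\e^2x$. This gives
\begin{equation}\label{Cauchy}
r(n)=2X^{\frac43}\e^6e^S\int_{|x|\le\frac\pi{t\e^2}}F(x)dx,\qquad F(x):=\frac{X^{\frac23}\e^2}{2\pi}G\left(e^{-tw}\right)e^{ntw-S}.
\end{equation}
The major arc is $|x|\le\e^{-\frac13}$, and the minor arc is the rest of the interval.

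\subsection{The major arc}

Consider the formal power series in $\eta$
\begin{multline}\label{E}
E(x,\eta):=3X^2\sum_{m\ge3}\binom{-\frac23}{m}(ix)^m\eta^{2m-4}-4\kappa X^2\sum_{m\ge2}\binom{-\frac12}m(ix)^m\eta^{2m-3}\\
-\frac13\Log\left(1+i\eta^2x\right)+\sum_{\ell\ge1}\beta_\ell X^\ell\eta^{3\ell}\left(1+i\eta^2x\right)^{\frac\ell2}.
\end{multline}
It has no constant term, and its coefficients are polynomials in $ix$ with real coefficients. We may therefore define polynomials $P_m$, with $P_0=1$, and real numbers $g_m$ by
\begin{equation}\label{Pm}
\exp(E(x,\eta))=:\sum_{m\ge0}P_m(x)\eta^m,\qquad g_m:=\int_{-\infty}^\infty P_m(x)e^{-\frac53X^2x^2}dx.
\end{equation}
Neither depends on $n$ or $L$.

\begin{lemma}\label{Major}
Uniformly for $|x|\le\e^{-\frac13}$, we have
\[
F(x)=e^{-\frac53X^2x^2}\left(\sum_{m=0}^LP_m(x)\e^m+O_L\left(\left(1+x^2\right)^{L+1}\e^{L+1}\right)\right).
\]
\end{lemma}

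\begin{proof}
Since $|\e^2x|<1$, Proposition \ref{Expansion} applies to $z=\frac{tw}2=X^2\e^6w$. By \eqref{Saddle} we have $nt=2X^2\e^{-4}(1-\kappa\e)$. Hence $F(x)$ is the exponential of
\begin{multline*}
\frac{X^2}{\e^4}\left(3w^{-\frac23}+2w-5\right)-\frac{2\kappa X^2}{\e^3}\left(2w^{-\frac12}+w-3\right)\\
-\frac13\Log(w)+\sum_{\ell=1}^L\beta_\ell X^\ell\e^{3\ell}w^{\frac\ell2}+O_L\left(\e^{3L+\frac32}\right).
\end{multline*}
The two expressions in parentheses vanish to second order at $w=1$, and the first one begins with $\frac53(w-1)^2$. The binomial theorem thus gives
\begin{equation}\label{FE}
F(x)=e^{-\frac53X^2x^2}\exp(E_L(x,\e))\left(1+O_L\left(\e^{L+1}\right)\right),
\end{equation}
where $E_L$ is \eqref{E} with the last sum restricted to $\ell\le L$. This restriction does not change $P_0,\dots,P_L$.

Now fix $x\in\IR$ and let $\eta$ be complex with $|\eta|\le R:=\frac1{2(1+x^2)}$. Then $|\eta|$, $|\eta^2x|$, $|\eta x^2|$, and $|\eta^2x^3|$ are all at most $\frac12$. The binomial coefficients in \eqref{E} have modulus at most $1$, so the first two sums are dominated by geometric series. Thus $\exp(E_L(x,\eta))$ is holomorphic in $\eta$ on this disk and is $O_L(1)$, uniformly in $x$. By Cauchy's estimate its $m$-th Taylor coefficient is $O_L(R^{-m})$, uniformly in $m$. For $|x|\le\e^{-\frac13}$ and large $n$ we have $\e\le\frac R2$, and so
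\[
\exp(E_L(x,\e))=\sum_{m=0}^LP_m(x)\e^m+O_L\left(\left(\frac\e R\right)^{L+1}\right).
\]
The left-hand side is $O_L(1)$, so the lemma follows from \eqref{FE}.
\end{proof}

\subsection{The minor arc}

Lemma \ref{Major} shows that $F(0)\ll1$. For $v=t\e^2x$ we have $t^{-\frac23}\min\{1,\frac{v^2}{t^2}\}=(2X^2)^{-\frac23}\min\{\e^{-4},x^2\}$. On the minor arc, Proposition \ref{Bound} therefore gives, for some $c'>0$,
\[
|F(x)|=F(0)\frac{|G(e^{-t-iv})|}{G(e^{-t})}\ll\exp\left(-c'\e^{-\frac23}\right).
\]
The interval in \eqref{Cauchy} has length $O(\e^{-8})$, so the minor arc contributes $O_L(\e^{L+1})$ to the integral.

\subsection{Proof of Theorem \ref{Main}}

We integrate Lemma \ref{Major} over the major arc. Extending the resulting Gaussian integrals to $\IR$ costs $O_L(\e^{L+1})$. Adding the minor arc, we obtain from \eqref{Cauchy}
\[
r(n)=2X^{\frac43}\e^6e^S\left(\sum_{m=0}^Lg_m\e^m+O_L\left(\e^{L+1}\right)\right).
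\]
Inserting $\e=\delta\varrho(\kappa\delta)$ and \eqref{S} turns this into
\[
r(n)=\frac1{n^{\frac35}}\left(\Psi_L(\delta)+O_L\left(\delta^{L+1}\right)\right)\exp\left(A_1n^{\frac25}-A_2n^{\frac3{10}}-A_3n^{\frac15}-A_4n^{\frac1{10}}\right),
\]
where
\[
\Psi_L(\delta):=2X^{\frac43}\exp\left(-X^2\sum_{k\ge4}\alpha_k\kappa^k\delta^{k-4}\right)\sum_{m=0}^Lg_m\delta^m\varrho(\kappa\delta)^{m+6}.
\]
The function $\Psi_L$ is holomorphic near $\delta=0$. For $j\le L$ its $j$-th Taylor coefficient does not depend on $L$, and equals
\begin{equation}\label{Cj}
C_j=2X^{\frac43}\left[\delta^j\right]\exp\left(-X^2\sum_{k\ge4}\alpha_k\kappa^k\delta^{k-4}\right)\sum_{m=0}^jg_m\delta^m\varrho(\kappa\delta)^{m+6}.
\end{equation}
Since $g_0=\frac1X\sqrt{\frac{3\pi}5}$ and $\alpha_4X^2\kappa^4=\frac{Y^4}{2560X^{10}}$, the case $j=0$ is the constant $C_0$ of the notation section. Taylor's theorem for $\Psi_L$ completes the proof. \qed

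\subsection{The constants $C_j$}

Formula \eqref{Cj} is a finite computation from \eqref{beta}, \eqref{rho}, \eqref{Pm}, and the moments
\[
\int_{-\infty}^\infty x^{2k}e^{-\frac53X^2x^2}dx=g_0\frac{(2k)!}{2^kk!}\left(\frac3{10X^2}\right)^k.
\]
In particular, $\frac{C_j}{C_0}$ is a polynomial with rational coefficients in $X$, $X^{-1}$, $Y$, and the $\beta_\ell$ with $3\ell\le j$.

The first cases can be done by hand. We have $P_1(x)=\frac32\kappa X^2x^2$, and $P_2-\frac12P_1^2$ is odd. Hence $g_1=\frac9{20}\kappa g_0$ and $g_2=\frac{243}{800}\kappa^2g_0$, and \eqref{rho} yields
\[
\sum_{m=0}^2g_m\delta^m\varrho(\kappa\delta)^{m+6}=g_0\left(1-\frac3{20}\kappa\delta-\frac{57}{800}\kappa^2\delta^2+O\left(\delta^3\right)\right).
\]
With the values of $\alpha_5$ and $\alpha_6$, we arrive at
\begin{align*}
C_1&=-C_0\left(\frac{3Y}{80X^3}+\frac{4959Y^5}{102400000X^{13}}\right),\\
C_2&=C_0\left(-\frac{57Y^2}{12800X^6}-\frac{7239Y^6}{1638400000X^{16}}+\frac{24591681Y^{10}}{20971520000000000X^{26}}\right).
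\end{align*}

\begin{remark}
The value of $C_2$ agrees with the 2021 arXiv version of \cite{BF}. The formula for $C_1$ in that version has the opposite sign on the term linear in $Y$. Integrating the polynomial $P^{[4]}_1$ printed there gives the sign above.
\end{remark}

\section{Open questions}\label{sec:open}

Because the order of truncation is fixed, the argument says nothing about the growth of $C_j$ with $j$, and it would be interesting to know how small the error becomes if $L$ grows with $n$. One may also ask whether the adapted step in Proposition \ref{Bound} gives an equally short bound for every semisimple Lie algebra, with Weyl's dimension polynomial in place of $d(j,k)$.

\end{document}
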